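\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage[hidelinks]{hyperref}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\oS}{\overline{\mathcal S}}
\newcommand{\bE}{{\boldsymbol E}}
\newcommand{\bK}{{\boldsymbol K}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\gB}{{\mathsf B}}
\newcommand{\gD}{{\mathsf D}}
\newcommand{\gG}{{\mathsf G}}
\newcommand{\gH}{{\mathsf H}}
\newcommand{\gN}{{\mathsf N}}
\newcommand{\gT}{{\mathsf T}}
\newcommand{\gU}{{\mathsf U}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\textbf{#1}}\end{center}\medskip}
\newcommand{\subsect}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}
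\newcommand{\eop}{{\hfill$\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Perron semigroups and hidden invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semigroup of real matrices is Perron if the spectral radius of each element is an eigenvalue. A common invariant cone implies this property, but many Perron semigroups have no such cone. We prove that the cone always exists in another space: every Perron semigroup has a finite-dimensional representation that preserves all spectral radii and leaves a proper cone invariant. For non-singular matrices, this representation also creates no new eigenvalues. This gives a converse to the Krein--Rutman theorem with no exceptional cases. We deduce a criterion for arbitrary matrix semigroups, reducible or not: the Perron property holds precisely when every element of finitely many associated compact groups has the eigenvalue~$1$. Irreducible non-singular Perron semigroups with a connected Zariski closure are classified in terms of highest weights and cones.
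\end{abstract}

\sect{1. Introduction}

Why should all products of given matrices have their spectral radii among their eigenvalues? The standard reason is positivity: the matrices preserve one convex cone. We show that for non-singular matrices there is no other reason, provided that the cone is allowed to lie in a different space.

Let $\cS$ be a multiplicative semigroup of real $d\times d$ matrices and let $\rho(A)$ denote the spectral radius. By a {\em cone} we mean a proper one: closed, convex, with nonempty interior, and containing no line. A cone $\bK$ is {\em invariant} if $A\bK\subset \bK$ for all $A\in\cS$. The following notion is due to Protasov~\cite{Pr}.

\begin{defi}
The semigroup $\cS$ is {\em Perron} if $\rho(A)$ is an eigenvalue of $A$ for every $A\in\cS$.
\end{defi}

By the Krein--Rutman theorem~\cite{KR}, semigroups with an invariant cone are Perron. The group $SO(3)$ shows that they are not the only ones. The following question is posed in~\cite{Pr}.
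\medskip

\noindent\textbf{Problem.} {\em Find a classification of irreducible Perron semigroups.}
\medskip

Our approach can be seen in an example. An element of the connected Lorentz group $SO_0(4,1)$ has eigenvalues $1,a^{\pm1},b^{\pm1}$ with $|b|=1$. On the ten-dimensional space $\wedge^2\re^5$ its eigenvalues are $1,1,a^{\pm1},b^{\pm1},a^{\pm1}b^{\pm1}$. The second list contains the first, and the spectral radii are equal. Since the group preserves the light cone in $\re^5$, its action on $\wedge^2\re^5$ is Perron. This action has no invariant cone, because $SO(4)$ fixes no nonzero vector there. Thus the Perron property is caused by a cone that cannot be seen in the given space. For $SO(3)$, the same role is played by the half-line in the trivial representation.

We prove that every Perron semigroup has a hidden cone. We then reduce the Problem, without assuming irreducibility, to compact groups.

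\medskip
\noindent\textbf{Related works.} A matrix group is {\em unisingular} if each of its elements has the eigenvalue~$1$; see~\cite{BO} and the survey~\cite{Z}. For compact groups this is the same as being Perron, so compact unisingular groups must enter any classification. The connected ones are those whose representation has a zero weight. Listing the finite ones is an open problem even for simple groups~\cite{Z}. We take these groups as given.

Several of our tools are borrowed. Idempotents of minimal rank in closed homogeneous semigroups are a standard device of Radjavi and his coauthors~\cite{RR}. Compact groups attached to Zariski dense semigroups appear in the work of Benoist~\cite{B00} and of Guivarc'h and Raugi~\cite{GR}. The construction of a representation and a cone from the translates of a function goes back to Sch\"utzenberger~\cite{Sch} and Heller~\cite{He}. The division of a linear semigroup into finitely many group-like parts is due to Okni\'nski~\cite{Ok}. The two main new steps are the finite-dimensionality proved in subsection~4.2 and the inclusion of spectra proved in subsections~4.3 and~4.4.

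\medskip
Section~2 recalls the known results. Section~3 states ours, and Section~4 proves the two principal theorems. Singular matrices are treated in Section~5, connected Zariski closures in Section~6, and index three in Section~7. Section~8 lists open problems.

A {\em representation} of $\cS$ is a multiplicative map $\pi$ to the operators of a nonzero finite-dimensional real space. A semigroup is {\em irreducible} if it is nonzero and has no nontrivial real invariant subspace. It is {\em non-singular} if all its matrices are. We write $\cS_0=\{tA:\ t>0,\ A\in\cS\}$ and denote the closure of $\cS_0$ by $\oS$. The equation $\det(\rho(A)I-A)=0$ is preserved by limits, so $\cS$ is Perron if and only if $\oS$ is. Sans-serif letters denote complex algebraic groups.

\sect{2. Converses to the Krein--Rutman theorem}

For one matrix, the answer was found by Vandergraft~\cite{Va}. A matrix $A$ has an invariant cone if and only if $\rho(A)$ is an eigenvalue and, among the Jordan blocks with eigenvalues of modulus $\rho(A)$, the largest size is attained at $\rho(A)$.

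For irreducible groups, Benoist~\cite{B00} characterized the existence of an invariant cone by positive proximality: some element has a unique simple eigenvalue of maximal modulus, and all such eigenvalues are positive. For connected semisimple Lie groups, a criterion was given by Vinberg~\cite{Vi}. For finite families, a criterion and an undecidability theorem are in~\cite{P10}, and algorithms are in~\cite{MP}.

The closest work is~\cite{Pr}. There the {\em index} of $\cS$ is defined as the least number, over $A\in\cS$, of Jordan blocks of $A$ with eigenvalues of modulus $\rho(A)$. It is proved that an irreducible Perron semigroup of index less than three has an invariant cone. The dimensions $d\le4$ are settled, and families without a cone are constructed. All these criteria concern cones in the original space. They leave open the structure of Perron semigroups of larger index, already for index three~\cite[Problem~3]{Pr}.

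\sect{3. The main results}

\begin{theorem}\label{th1}
Every Perron semigroup $\cS$ has a representation $\pi$ with an invariant cone such that $\rho(\pi(A))=\rho(A)$ for all $A\in\cS$.

If $\cS$ is irreducible, then $\pi$ can be chosen irreducible. It is then unique up to equivalence, and there is a constant $C$ such that
\begin{equation}\label{eq.norm}
C^{-1}\|A\|\ \le\ \|\pi(A)\|\ \le\ C\,\|A\|,\qquad A\in\cS .
\end{equation}
\end{theorem}

\begin{remark}{\em
Let $A_1,\ldots,A_q$ generate an irreducible Perron semigroup. By~(\ref{eq.norm}), their joint and lower spectral radii, top Lyapunov exponents and $L_p$-spectral radii equal those of the cone-preserving family $\pi(A_1),\ldots,\pi(A_q)$. For example, the formula of~\cite{P10} shows that their $L_1$-spectral radius is the spectral radius of the single matrix $\frac1q\sum_i\pi(A_i)$.}
\end{remark}

To state the criterion, we attach compact groups to a semigroup. Call $\cS$ {\em reduced} if its space is a direct sum $\bV_1\oplus\cdots\oplus\bV_m$ of invariant subspaces, called {\em blocks}, on each of which $\cS$ is irreducible. Any semigroup has a reduced form, namely its action on the direct sum of those composition factors on which it is nonzero. This form is unique up to similarity. Passing to it keeps the nonzero eigenvalues of every matrix and replaces the minimal polynomial by a divisor. If $m=0$, then all matrices are nilpotent and Theorem~\ref{th1} holds with $\pi=0$.

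\begin{defi}
Let $\cS$ be reduced. A nonzero projection $P\in\oS$ is {\em minimal} if every nonzero element of $P\oS P$ is invertible on $\bE=\im P$. The set
$$
G_P\ =\ \bigl\{A|_{\bE}\ :\ A\in P\oS P,\ \ |\det (A|_{\bE})|=1\bigr\}
$$
is called a {\em structure group} of $\cS$. The structure groups of an arbitrary semigroup are those of its reduced form.
\end{defi}

By Proposition~\ref{p1} below, these sets are compact groups, and there are at most $m$ of them up to similarity. An irreducible semigroup has exactly one, and it acts irreducibly in a space whose dimension is the index of $\cS$. In the Lorentz example it is $SO(3)$.

\begin{theorem}\label{th2}
For a non-singular semigroup $\cS$, the following are equivalent.

\textbf{a)} $\cS$ is Perron.

\textbf{b)} All structure groups of $\cS$ are unisingular.

\textbf{c)} $\cS$ has a representation $\pi$ with an invariant cone such that, for every $A\in\cS$, we have $\rho(\pi(A))=\rho(A)$ and the minimal polynomial of $\pi(A)$ divides that of $A$.
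\end{theorem}

No assumption is made on the index or on irreducibility. In particular, the theorem covers all real matrix groups. Note that condition b) involves only limits of minimal rank, while it controls the leading eigenvalues of all elements. Here are two consequences.

\begin{cor}\label{c1}
Let $\cS$ be non-singular and $B\in\cS$. If the semigroup $\cS B$ is Perron, then so is $\cS$.
\end{cor}

\begin{cor}\label{c2}
An irreducible non-singular semigroup is Perron if and only if each of its matrices has an invariant cone of its own.
\end{cor}

If singular matrices are present, b) does not imply a), even for irreducible semigroups (subsection~5.2). Finitely many compact groups still suffice. Call a subspace $\bL\ne\{0\}$ {\em essential} if $\bL=\im B=B\bL$ for some $B\in\cS$. Two essential subspaces are {\em equivalent} if each is mapped onto the other by an element of $\cS$. Each essential subspace carries the non-singular semigroup
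$$
\cS_{\bL}\ =\ \{A|_{\bL}\ :\ A\in\cS,\ A\bL=\bL\}.
$$

\begin{theorem}\label{th3}
An arbitrary semigroup $\cS$ of real $d\times d$ matrices has fewer than $2^d$ classes of essential subspaces. Let $\bL_1,\ldots,\bL_q$ represent them. Then $\cS$ is Perron if and only if all structure groups of $\cS_{\bL_1},\ldots,\cS_{\bL_q}$ are unisingular. Up to similarity, there are at most $d\,2^{d-1}$ of these compact groups.
\end{theorem}

In Theorems~\ref{th4} and~\ref{th5} we find the hidden cone explicitly for two classes of irreducible non-singular semigroups: those with a connected Zariski closure, and those of index three.

\sect{4. Proofs}

In this section $\cS$ is reduced, which involves no loss of generality. For a projection $P$, we identify an operator $PAP$ with its restriction to $\im P$.

\subsect{4.1. The structure groups}

The orbit $\cS\bv$ of a nonzero vector $\bv\in\bV_i$ spans $\bV_i$. Hence, for $A,B\in\oS$,
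\begin{equation}\label{eq.link}
A|_{\bV_i}\ne0,\ \ B|_{\bV_i}\ne0\quad\Longrightarrow\quad AXB|_{\bV_i}\ne0\ \ \mbox{for some }X\in\cS .
\end{equation}
The next proposition follows the standard pattern of~\cite{RR}.

\begin{prop}\label{p1}
\textbf{a)} If $P$ is minimal, then $G_P$ is a compact group and $P\oS P=\{tg:\ t\ge0,\ g\in G_P\}$. This group is irreducible on every nonzero subspace $P\bV_i$.

\textbf{b)} For every nonzero $A\in\oS$ there is a minimal projection that is nonzero on some block on which $A$ is nonzero.

\textbf{c)} If two minimal projections are nonzero on a common block, then they are nonzero on the same blocks and their groups are similar.

\textbf{d)} If $\cS$ is irreducible, its index is the rank of a minimal projection.
\end{prop}

{\tt Proof.} \textbf{a)} The set $P\oS P=\{A\in\oS:\ A=PAP\}$ is closed. On its elements of norm one, $|\det|$ is bounded away from zero. So $G_P$ is a compact semigroup of invertible operators, and therefore a group. For a nonzero $\bv\in P\bV_i$, the vectors $PXP\bv$, $X\in\cS$, span $P\bV_i$.

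\textbf{b)} Let $\cJ$ consist of the elements of $\oS$ that vanish on every block on which $A$ vanishes. This is a closed ideal containing $A$. Take $R\in\cJ$ of the least positive rank $r$. By~(\ref{eq.link}), some $RXR$ is nonzero and so has rank $r$. Thus $B=RX$ has image $\bE=\im R$ and is invertible on it. Let $P$ project onto $\bE$ along $\ker B$. The closed semigroup $\{D\in\cJ:\ D=PDP\}$ contains $B$, and its nonzero elements are invertible on $\bE$. As in a), those with $|\det|=1$ form a group. Its identity $P$ belongs to $\cJ$. Hence $P\oS P\subset\cJ$, so $P$ is minimal and has the required property.

\textbf{c)} Let $P,Q$ be the projections. By~(\ref{eq.link}) there are $F\in P\oS Q$ and $F'\in Q\oS P$ with $FF'\ne0$. By a), we can multiply $F'$ on the right by an element of $P\oS P$ so that $FF'=P$. Then $F'F$ is a nonzero idempotent of $Q\oS Q$, so $F'F=Q$. Both claims follow, since $F$ and $F'$ preserve the blocks.

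\textbf{d)} Let $P$ be minimal of rank $r$. For every nonzero $A\in\oS$, some $PXAYP$ is nonzero, so ${\rm rank}\,A\ge r$. Let $A\in\cS$ have $j$ Jordan blocks with eigenvalues of modulus $\rho(A)$. If $\rho(A)>0$, a limit point of $A^n/\|A^n\|$ has rank at most $j$. If $A\ne0$ is nilpotent, the same holds for its last nonzero power. If $A=0$, then $j=d$. Thus $j\ge r$ in all cases. Finally, matrices of $\cS_0$ close to $P$ have at most $r$ eigenvalues of maximal modulus, counting multiplicities.
\eop

Call minimal projections equivalent if they are nonzero on the same blocks, and fix representatives $P_1,\ldots,P_s$, $s\le m$. By b), c) and~(\ref{eq.link}),
\begin{equation}\label{eq.detect}
A\in\oS\setminus\{0\}\quad\Longrightarrow\quad P_jXAYP_j\ne0\ \ \mbox{for some $j$ and some }X,Y\in\cS .
\end{equation}

\subsect{4.2. Proof of Theorem~\ref{th1}}

If $\cS$ is Perron, then so is $\oS$, and hence all structure groups are unisingular. This is the only property used in the construction.

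Fix a minimal projection $P$ of rank $r$ with image $\bE$, and put
$$
c(A)\ =\ |\det (PAP|_{\bE})|^{1/r},\qquad A\in\oS .
$$
Thus $PAP\in c(A)\,G_P$. The function $c$ is nonnegative and continuous, but in general it is not a polynomial. We show that its translates nevertheless span a finite-dimensional space.

Let $\gG$ be the Zariski closure of $G_P$ in $GL(\bE_{\co})$. The identities $\det(g-I)=0$ and $(\det g)^2=1$ hold on $G_P$, hence on $\gG$. In particular, the only scalar matrix in $\gG$ is $I$. The product map from $\co^*\times\gG$ onto the closed subgroup $\gD=\co^*\gG$ is therefore bijective. In characteristic zero it is then an isomorphism of algebraic groups. Consequently, $\kappa(tg)=t$ is a regular character of $\gD$, and
\begin{equation}\label{eq.eig}
\kappa(x)\ \mbox{ is an eigenvalue of }x\ \mbox{ for every }x\in\gD .
\end{equation}
Let $\overline{\gD}$ be the Zariski closure of $\gD$ in ${\rm End}\,\bE_{\co}$. Its invertible elements form $\gD$. Put $\kappa=0$ on the singular ones. Then $\kappa$ is multiplicative on $\overline\gD$, we have $\kappa^{2r}=\det^2$, and $c(A)=\kappa(PAP)$ for $A\in\oS$.

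\begin{lemma}\label{l1}
Let $Z$ be a finite disjoint union of irreducible normal complex affine varieties, and let $f:Z\to\overline\gD$ be a morphism. Then $\kappa\circ f$ is a regular function on $Z$.
\end{lemma}

{\tt Proof.} We may assume that $Z$ is irreducible. If $\det f\equiv0$, then $\kappa\circ f\equiv 0$. Otherwise, $\kappa\circ f$ is regular on the dense open set $\{\det f\ne0\}$ and defines a rational function $\varphi$ with $\varphi^{2r}=(\det f)^2$. The ring $\co[Z]$ is integrally closed, so $\varphi\in\co[Z]$. By the same equation, $\varphi$ vanishes wherever $\det f$ does. Hence $\varphi=\kappa\circ f$ everywhere.
\eop

\begin{lemma}\label{l2}
The functions $w_Y(X)=c(XY)$ on $\oS$, where $Y\in\oS$, span a finite-dimensional real space $\bW$.
\end{lemma}

{\tt Proof.} Let $M$ be the Zariski closure of $\oS$ in the space of complex matrices. Let $Z$ be the disjoint union of the normalizations of the irreducible components of $M$, with the natural surjection $\nu:Z\to M$. By density, $PXYP\in\overline\gD$ for all $X,Y\in M$. The variety $Z\times Z$ is normal and $\co[Z\times Z]=\co[Z]\otimes\co[Z]$. So Lemma~\ref{l1} gives a finite expansion
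$$
\kappa\bigl(P\nu(x)\nu(y)P\bigr)\ =\ \sum_{j=1}^n a_j(x)\,b_j(y).
$$
Choose a preimage $\tilde X\in Z$ of each $X\in\oS$. Every $w_Y$ is a linear combination of the $n$ functions $X\mapsto a_j(\tilde X)$.
\eop

{\tt Proof of Theorem~\ref{th1}.} For $A\in\oS$ and $w\in\bW$, put $(\pi_P(A)w)(X)=w(XA)$. Then $\pi_P(A)w_Y=w_{AY}$, so $\pi_P$ is a representation of $\oS$ in $\bW$. The nonnegative functions of $\bW$ form a closed pointed convex invariant set. It contains all $w_Y$ and hence is a proper cone.

Choose a basis $w_{Y_j}$ of $\bW$, and a basis of $\bW^*$ consisting of evaluations at points $X_i$. With respect to these bases, $\pi_P(A)$ has the coefficients $c(X_iAY_j)$. Hence $\pi_P$ is continuous and positively homogeneous. Put $\pi=\pi_{P_1}\oplus\cdots\oplus\pi_{P_s}$. It preserves the direct sum of the cones. By~(\ref{eq.detect}), $\pi(A)\ne0$ for every nonzero $A\in\oS$. Compactness of the set of elements of norm one now gives~(\ref{eq.norm}). Applying it to powers, we get $\rho(\pi(A))=\rho(A)$.

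Let $\cS$ be irreducible, so that $\pi=\pi_P$. Since $c(XPY)=c(X)c(Y)$, we have
\begin{equation}\label{eq.rank1}
\pi(PX)\,w\ =\ w(X)\,c,\qquad \pi(Y)\,c\ =\ w_Y
\end{equation}
for all $w\in\bW$ and $X,Y\in\oS$; here $c=w_P$. A subspace invariant under $\cS$ is invariant under $\oS$ by continuity. If it is nonzero, then by~(\ref{eq.rank1}) it contains $c$ and all $w_Y$. Thus $\pi$ is irreducible. Note also that $\pi(P)$ has rank one.

It remains to prove uniqueness. Let $\pi_1,\pi_2$ be irreducible representations with invariant cones $\bK_1,\bK_2$ and equal spectral radii. Take a minimal projection $Q=Q_1\oplus Q_2$ of the reduced semigroup $(\pi_1\oplus\pi_2)(\cS)$. By continuity $\rho(Q_1)=\rho(Q_2)$, so both $Q_i$ are nonzero. Averaging a nonzero vector of $Q_i\bK_i\subset\bK_i$ over $G_Q$ gives a nonzero fixed vector in $\im Q_i$. By Proposition~\ref{p1}~a), both $Q_i$ have rank one and $G_Q$ is trivial. Hence $Q_i\pi_i(A)Q_i=t(A)Q_i$ with the same nonzero function $t$ for $i=1,2$. Irreducible representations with a common nonzero matrix coefficient are equivalent, since each is equivalent to the span of the right translates of that coefficient.
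\eop

\subsect{4.3. Comparison of spectra in a reductive group}

Let $\gH$ be a complex reductive group, possibly disconnected, with identity component $\gH^0$. Fix a Borel subgroup $\gB=\gT\gU$ of $\gH^0$, with maximal torus $\gT$ and unipotent radical $\gU$. Let $\gN$ consist of the elements of $\gH$ that normalize both $\gB$ and $\gT$. All such pairs $(\gB,\gT)$ are conjugate in $\gH^0$, so $\gH=\gH^0\gN$.

The next lemma adapts the classical saturation property of weights~\cite[\S 21.3]{Hum} to disconnected groups.

\begin{lemma}\label{l3}
Let $V,W$ be finite-dimensional rational $\gH$-modules, and let $W^{\gU}$ be the space of $\gU$-fixed vectors. Suppose that for every $h\in\gN$, each eigenvalue of $h$ on $W^{\gU}$ is an eigenvalue of $h$ on $V$. Then for every $h\in\gH$, the minimal polynomial of $h$ on $W$ divides its minimal polynomial on $V$.
\end{lemma}

{\tt Proof.} First let $h$ be semisimple. By Steinberg's theorem~\cite[Theorem~7.5]{St}, a semisimple automorphism of $\gH^0$ preserves a Borel subgroup and a maximal torus in it. After a conjugation, we may thus assume that $h\in\gN$.

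Let $\gT_0$ be the identity component of the centralizer of $h$ in $\gT$, and let $\Gamma$ be the group generated by $h$ and $\gT_0$. It is commutative and acts diagonalizably in each rational module. By {\em weights} we mean the characters of $\Gamma$ that occur. For a weight $\mu$ and $z\in\mathfrak t_0={\rm Lie}\,\gT_0$, write $\langle\mu,z\rangle$ for the value at $z$ of the differential of $\mu|_{\gT_0}$. We prove that all weights of $W$ are weights of $V$.

Let $\mu$ be a weight of $W^{\gU}$. By the hypothesis, the product $\prod_\eta(\mu(ht)-\eta(ht))$ over the weights $\eta$ of $V$ vanishes for all $t\in\gT_0$. As $\gT_0$ is an irreducible variety, one factor vanishes identically. So $\mu$ is a weight of $V$.

The sum $\delta$ of the positive coroots is fixed by $h$, so $\delta\in\mathfrak t_0$. The operator ${\rm ad}\,\delta$ has positive eigenvalues on $\mathfrak u={\rm Lie}\,\gU$, and its kernel in $\mathfrak h={\rm Lie}\,\gH$ is ${\rm Lie}\,\gT$. Hence the space of $\Gamma$-fixed elements of $\mathfrak h$ is $\mathfrak t_0$.

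Suppose that some weight of $W$ is not a weight of $V$. Choose such a weight $\mu$ with the largest value of the integer $\langle\mu,\delta\rangle$, and a nonzero vector $\bw$ of weight $\mu$. Since $\bw\notin W^{\gU}$, there is $x\in\mathfrak u$, of some weight $\alpha$, such that $x\bw\ne0$. By the Jacobson--Morozov theorem, $[[x,y],x]=2x$ for some $y\in\mathfrak h$. This equality persists if we replace $y$ by its component of weight $\alpha^{-1}$. Then $z=[x,y]$ is fixed by $\Gamma$. So $z\in\mathfrak t_0$, $\langle\alpha,z\rangle=2$ and $[z,y]=-2y$. Thus $x,z,y$ is an $\mathfrak{sl}_2$-triple.

Put $n=\langle\mu,z\rangle\in\mathbb Z$ and $k=\max\{1,-n\}$. Then $x^k\bw\ne0$: for $k=1$ by the choice of $x$, and for $k=-n$ by the theory of $\mathfrak{sl}_2$-modules. So $\mu\alpha^k$ is a weight of $W$, and by the maximality of $\mu$ it is a weight of $V$. Let $\bv\in V$ be a nonzero vector of this weight. Its $z$-eigenvalue is $n+2k\ge k$, hence $y^k\bv\ne0$. But $y^k\bv$ has weight $\mu$, which is a contradiction. This proves the lemma for semisimple $h$.

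Now let $h=su$ be the Jordan decomposition of an arbitrary element. The centralizer of $s$ is reductive and contains $u$. By the Jacobson--Morozov theorem, there is a homomorphism $\phi$ from $SL_2(\co)$ to this centralizer that sends the standard unipotent matrix to $u$. The elements $h_t=s\,\phi({\rm diag}(t,t^{-1}))$ are semisimple. Let $h$ have a Jordan block of size $k$ with eigenvalue $\lambda$ on $W$. Then $\lambda t^{k-1}$ is an eigenvalue of $h_t$ on $W$, and hence on $V$, for every $t\ne0$. Taking $t$ generic, we see that the $\lambda$-eigenspace of $s$ in $V$ contains the $SL_2$-weight $k-1$. It therefore contains an irreducible $SL_2$-submodule of dimension at least $k$. On this submodule, $h$ is a single Jordan block with eigenvalue $\lambda$.
\eop

\subsect{4.4. Proofs of Theorem~\ref{th2} and of its corollaries}

{\tt Proof of Theorem~\ref{th2}.} We have seen that a) implies b). If c) holds, then $\rho(A)=\rho(\pi(A))$ is an eigenvalue of $\pi(A)$ by the Krein--Rutman theorem, and so is an eigenvalue of $A$. This gives a).

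Assume b). The representation of subsection~4.2 has an invariant cone and preserves spectral radii. It remains to prove the divisibility for each of its summands $\pi_P$. We use the notation of that subsection and let $V$ be the complexification of the space of $\cS$.

The Zariski closure $\gH$ of $\cS_0$ in $GL(V)$ is a closed subsemigroup of an algebraic group, hence a group. It is reductive, since it acts faithfully and completely reducibly on $V$. We shall apply Lemma~\ref{l3}.

\smallskip
\noindent\textbf{1.} {\em Extension to $\gH$.} By density, $P\gH P\subset\overline\gD$. Since $\gH$ is smooth, Lemma~\ref{l1} shows that $c(h)=\kappa(PhP)$ is regular on $\gH$. Its right translates span a finite-dimensional rational module $W$. By Zariski density, $W$ is spanned by the translates by elements of $\cS_0$, and its functions are determined by their values on $\cS_0$. By continuity, the same is true of $\bW$. Hence $W=\bW\otimes\co$, and $\pi_P$ extends to a rational representation of $\gH$.

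If $h\in\gH$ preserves $\bE_{\co}$, then $hP=PhP$, and so $c(xh)=c(x)c(h)$ for all $x\in\gH$. In view of~(\ref{eq.eig}), for such $h$ we have
\begin{equation}\label{eq.stab}
\pi_P(h)\,c=c(h)\,c,\qquad c(h)\ \mbox{ is an eigenvalue of }h|_{\bE_{\co}} .
\end{equation}

\noindent\textbf{2.} {\em The choice of $\gB$ and $\gT$.} The projection $P$ lies in the closure of some component of $\gH$. As it equals all its powers, it lies in the closure of $\gH^0$. Every idempotent of an irreducible linear algebraic monoid lies in the closure of a maximal torus of its group of units~\cite[Corollary~6.10]{Pu}. So $P=\lim t_j$, where all $t_j$ belong to a maximal torus $\gT$.

Passing to a subsequence, choose positive roots so that $|\alpha(t_j)|\ge1$ for all positive $\alpha$ and all $j$. Let $\gB$ and $\gB^-$ be the corresponding opposite Borel subgroups. The image of $P$ is the sum of the $\gT$-weight spaces with $\mu(t_j)\to1$, and the kernel is the sum of those with $\mu(t_j)\to0$. Hence the image is $\gB$-invariant and the kernel is $\gB^-$-invariant. The same holds for all the projections $P^{(n)}=nPn^{-1}$, $n\in\gN$. They lie in the closure of $\gT$ and therefore commute.

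\smallskip
\noindent\textbf{3.} {\em The images of the distinct projections $P^{(n)}$ form a direct sum.} Decompose $V$ into irreducible $\gH^0$-modules. Each $P^{(n)}$ preserves the summands. It suffices to show that two projections $Q_1=P^{(n_1)}$ and $Q_2=P^{(n_2)}$ that are nonzero on the same summand coincide.

By the irreducibility of that summand, $Q_1xQ_2\ne0$ for some $x\in\gH^0$. Since $\gB^-\gB$ is open and dense in $\gH^0$, the set
$$
\{\,n_1^{-1}xn_2\ :\ x\in\gB^-\gB,\ \ Q_1xQ_2\ne0\,\}
$$
is nonempty and Zariski open in $\gH$. It thus contains a matrix $A=n_1^{-1}b^-b\,n_2$ of $\cS_0$. The operator $PAP$ is nonzero, so it has rank $r$ by the minimality of $P$. By Step~2,
$$
n_1(PAP)\,n_2^{-1}\ =\ Q_1b^-b\,Q_2\ =\ Q_1b^-\,(Q_1Q_2)\,b\,Q_2 .
$$
Hence $Q_1Q_2$ has rank $r$. As $Q_1,Q_2$ are commuting projections of rank $r$, they are equal.

\smallskip
\noindent\textbf{4.} {\em The hypothesis of Lemma~\ref{l3}.} Let $\ell_n$ be the line spanned by $\pi_P(n)c$, $n\in\gN$. By~(\ref{eq.stab}), it is $\gB$-invariant and depends only on $P^{(n)}$. It generates an irreducible $\gH^0$-module whose space of $\gU$-fixed vectors is $\ell_n$. Since $\gH=\gH^0\gN$, these modules span $W$, and $W$ is the direct sum of some of them. Therefore $W^{\gU}=\sum_n\ell_n$.

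An element $h\in\gN$ permutes the finitely many projections $P^{(n)}$ by conjugation. Consider a cycle of length $k$ containing $P^{(n)}$. The element $n^{-1}h^kn$ preserves $\bE_{\co}$. Put $a=c(n^{-1}h^kn)$. By~(\ref{eq.stab}), $h^k$ acts as the scalar $a$ on $\ell_n$, and hence on the $h$-invariant space $\ell_n+\ell_{hn}+\cdots+\ell_{h^{k-1}n}$. The eigenvalues of $h$ on this space are thus $k$th roots of $a$.

Again by~(\ref{eq.stab}), there is a nonzero $\bv\in n\bE_{\co}$ with $h^k\bv=a\bv$. By Step~3, the vectors $\bv,h\bv,\ldots,h^{k-1}\bv$ are linearly independent. On their span, $h$ has the characteristic polynomial $\lambda^k-a$. So every $k$th root of $a$ is an eigenvalue of $h$ on $V$. This holds for all cycles, and Lemma~\ref{l3} completes the proof.
\eop

{\tt Proof of Corollary~\ref{c1}.} Let $P$ be minimal and $g\in G_P$. The matrix $B$ is nonzero on every block. By~(\ref{eq.link}) and Proposition~\ref{p1}~a), we have $g=XBY$ for some $X,Y\in\oS$. This operator has the same nonzero eigenvalues as $YXB$, which lies in the closure of $\cS_0B$. So $g$ has the eigenvalue~$1$, and Theorem~\ref{th2} applies.
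\eop

{\tt Proof of Corollary~\ref{c2}.} Sufficiency is the Krein--Rutman theorem. Let $\cS$ be Perron and $A\in\cS$. We have $\|A^n\|\asymp n^{k-1}\rho(A)^n$, where $k$ is the largest size of a Jordan block with an eigenvalue of maximal modulus. By~(\ref{eq.norm}), this size is the same for $\pi(A)$. By Vandergraft's criterion (Section~2), $\pi(A)$ has a block of size $k$ with the eigenvalue $\rho(A)$. By the divisibility of minimal polynomials, so has $A$. The same criterion now gives an invariant cone of $A$.
\eop

\sect{5. Semigroups with singular matrices}

\subsect{5.1. Proof of Theorem~\ref{th3}}

We first count the classes by a known exterior power argument (cf.~\cite{Ok,HOPW}). Let $\bL_1,\ldots,\bL_p$ be inequivalent essential subspaces of dimension $k$, with $\bL_j=\im B_j=B_j\bL_j$. The relation ``$X\bL_i=\bL_j$ for some $X\in\cS$'' is a partial order on them. Number them so that it implies $i\le j$. Let $\omega_i$ span the line $\wedge^k\bL_i$. Then $(\wedge^kB_j)\,\omega_i$ is nonzero for $i=j$ and is zero for $i>j$. Hence the $\omega_i$ are linearly independent, and $p\le\binom dk$. A semigroup in dimension $k$ has at most $k$ structure groups. Summation over $k$ gives both bounds.

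By Theorem~\ref{th2}, it remains to show that $\cS$ is Perron if and only if all $\cS_{\bL_j}$ are.

Let $\cS$ be Perron and $\bL=\im B=B\bL$ with $B\in\cS$. If $A\in\cS$ and $A\bL=\bL$, then $AB$ has image $\bL$, so $AB$ and $AB|_{\bL}$ have the same nonzero eigenvalues. Thus $\cS_{\bL}\cdot B|_{\bL}$ is Perron. By Corollary~\ref{c1}, so is $\cS_{\bL}$.

Conversely, let all $\cS_{\bL_j}$ be Perron. A nilpotent matrix has its spectral radius as an eigenvalue, so take a non-nilpotent $A\in\cS$. The subspace $\bL=\im A^d$ is essential, $A\bL=\bL$, and $A|_{\bL}$ has the same nonzero eigenvalues as $A$. Choose $j$ and $X,Y\in\cS$ with $X\bL=\bL_j$ and $Y\bL_j=\bL$. For every $D\in\cS$ with $D\bL=\bL$, the operator $DYX|_{\bL}$ is similar to $XDY|_{\bL_j}\in\cS_{\bL_j}$. Hence $\cS_{\bL}\cdot YX|_{\bL}$ is Perron, and by Corollary~\ref{c1} so is $\cS_{\bL}$. Therefore $\rho(A)$ is an eigenvalue of $A$.
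\eop

\subsect{5.2. One structure group is not enough}

\begin{prop}\label{p2}
There is an irreducible semigroup of $5\times5$ matrices with structure group $SO(3)$ that is not Perron.
\end{prop}

{\tt Proof.} The rotations $g_0=I$, $g_1={\rm diag}(1,-1,-1)$, $g_2={\rm diag}(-1,1,-1)$ and $g_3={\rm diag}(-1,-1,1)$ have zero sum. Let $R$ be the cyclic shift of $(\re^3)^4$ to the left, and let $X\bv=(g_0\bv,\ldots,g_3\bv)$. The subspaces $R^jX\re^3$ span a space $\bV$ of dimension $2+1+2=5$. Let $Y:\bV\to\re^3$ take the first component. Then $YR^jX=g_j$, with indices modulo~$4$. Consequently,
$$
\cS\ =\ \{R^j\}\ \cup\ \{R^iXUYR^j\ :\ U\in SO(3)\}
$$
is a compact semigroup of nonzero operators on $\bV$.

If $\bw\ne0$, then some $YR^j\bw$ is nonzero. So the span of $\cS\bw$ contains all the subspaces $R^iX\re^3$, and $\cS$ is irreducible. For the projection $P=XY$ we have $P\cS P=X\,SO(3)\,Y$. Hence $P$ is minimal and its group is $SO(3)$. However, $I+R+R^2+R^3=0$ on $\bV$. Thus $\rho(R)=1$, while $1$ is not an eigenvalue of $R$.
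\eop

\sect{6. Semigroups with a connected Zariski closure}

Let $\cS$ be irreducible and non-singular, and suppose that the Zariski closure $\gH$ of $\cS_0$ is connected. We use the standard structure theory~\cite{Kn} of the Lie algebra $\mathfrak g$ of $\gH(\re)$. Let $\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$ be a minimal parabolic subalgebra, where $\mathfrak a$ is split and $\mathfrak m$ is compact. Let $\mathfrak b$ be maximal abelian in $\mathfrak m$. Weights are taken with respect to $\mathfrak b\oplus\mathfrak a$, with an order compatible with $\mathfrak n$. Let $\chi\in\mathfrak a^*$ be the highest restricted weight of $\re^d$, {\em extended by zero on $\mathfrak b$}.

Suppose that $\chi$ is a weight of $\co^d$. It is then a dominant character of a maximal torus, real and orthogonal to the roots of $\mathfrak m$. So it extends to a real character of the minimal parabolic subgroup. By the Borel--Weil construction, the irreducible module with highest weight $\chi$ is defined over $\re$. Denote its real form by $\bV(\chi)$.

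\begin{theorem}\label{th4}
In this setting, $\cS$ is Perron if and only if $\chi$ is a weight of $\co^d$ and $\cS$ has an invariant cone in $\bV(\chi)$. The group $\gH(\re)$ contains a Zariski dense Perron semigroup if and only if $\chi$ is a weight of $\co^d$.
\end{theorem}

{\tt Proof.} The hyperbolic part of $A\in\gH(\re)$ is conjugate to $\exp a(A)$, with $a(A)$ in the closed Weyl chamber of $\mathfrak a$. In an irreducible rational module with highest restricted weight $\chi'$, the spectral radius of $A$ is $e^{\chi'(a(A))}$. Benoist~\cite{B97} proved that for a Zariski dense subsemigroup of a connected semisimple real algebraic group, the closure of the union of the rays through the points $a(A)$ has nonempty interior. By Schur's lemma, the central part of $\mathfrak a$ consists of the scalars. So the same conclusion holds for $\cS_0$.

Suppose that $\chi$ is a weight of $\co^d$. By Lemma~\ref{l3}, where now $\gN=\gT$, the eigenvalues of $A$ on $\bV(\chi)$ are among its eigenvalues on $\re^d$. The spectral radii are equal. Hence an invariant cone in $\bV(\chi)$ makes $\cS$ Perron.

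Conversely, let $\cS$ be Perron. By subsection~4.4, the irreducible representation $\pi$ of Theorem~\ref{th1} extends to $\gH$, with inclusion of spectra on all of $\gH$. Hence its weights are weights of $\co^d$. It is defined over $\re$ because $\pi(\cS_0)$ is real. Its highest restricted weight agrees with $\chi$ at all points $a(A)$, $A\in\cS_0$, and so on all of $\mathfrak a$. Since $\pi(P)$ has rank one, some $\pi(A)$ has a unique simple eigenvalue of maximal modulus. The highest restricted weight space is therefore a real line, and the compact algebra $\mathfrak m$ acts on it trivially. Thus the highest weight of $\pi$ is $\chi$, and $\pi$ is equivalent to $\bV(\chi)$.

It remains to construct a dense Perron semigroup when $\chi$ is a weight. For $a$ in the open Weyl chamber, $\exp a$ is diagonalizable on $\bV(\chi)$ with positive eigenvalues, and the largest one is simple. So it maps the nonzero vectors of a suitable circular cone into the interior of that cone. The elements of $\gH(\re)$ preserving this cone form a semigroup with nonempty interior. It is Zariski dense and Perron.
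\eop

\begin{cor}\label{c3}
An irreducible connected semisimple Lie subgroup of $GL_d(\re)$ is Perron if and only if $\chi$ is a weight of $\co^d$ and $(\chi,\alpha)/(\alpha,\alpha)$ is an integer for every restricted root $\alpha$.
\end{cor}

{\tt Proof.} By~\cite{Vi}, such a group has an invariant cone in an irreducible module precisely when a maximal compact subgroup fixes a nonzero vector. For $\bV(\chi)$, this is the stated integrality condition, by the Cartan--Helgason theorem~\cite[Chapter~V, Theorem~4.1]{Hel}.
\eop

\sect{7. Perron semigroups of index three}

We now answer Problem~3 of~\cite{Pr} for non-singular matrices. Let $\cS$ be irreducible and non-singular of index three. Let $P$ be a minimal projection with image $\bE$, so that $\dim\bE=3$. The group $G_P$ is irreducible on $\bE$ and so fixes no nonzero vector. The averaging argument of subsection~4.2 then shows that $\cS$ has no invariant cone in $\re^d$. Let $\omega$ span $\wedge^3\bE$, and let $\Lambda$ be the smallest invariant subspace of $\wedge^3\re^d$ containing $\omega$.

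\begin{theorem}\label{th5}
An irreducible non-singular semigroup of index three is Perron if and only if it has an invariant cone in $\Lambda$.
\end{theorem}

{\tt Proof.} Choose a basis of $\bE$ in which $G=G_P$ is orthogonal. If $G\subset SO(3)$, then $G$ is unisingular. Conversely, if $G$ is unisingular, then
$$
0\ =\ \int_G\det(I-g)\,dg\ =\ 1-\dim\bE^G+\dim(\wedge^2\bE)^G-\dim(\wedge^3\bE)^G .
$$
Since $\bE^G=\{0\}$, the last term is nonzero, that is, $G\subset SO(3)$. By Theorem~\ref{th2}, $\cS$ is thus Perron if and only if $\det(PAP|_{\bE})\ge0$ for all $A\in\oS$.

The space $\wedge^3\re^d$ is completely reducible, since $\gH$ is reductive. The rank one projection $\wedge^3P$ preserves the irreducible summands, so $\omega$ lies in one of them. Hence $\Lambda$ is irreducible. We have $(\wedge^3P)(\wedge^3A)\,\omega=\det(PAP|_{\bE})\,\omega$.

If these determinants are nonnegative, the closed conical hull of the orbit of $\omega$ lies in a half-space of $\Lambda$. Its span and its largest linear subspace are invariant, so it is a proper cone. Conversely, let $\bK\subset\Lambda$ be an invariant cone. It contains $(\wedge^3P)\bK\ne\{0\}$, and so contains exactly one of $\pm\omega$. Hence the determinants are nonnegative.
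\eop

\begin{remark}{\em
If $\gH$ is connected, the possible groups and modules can be listed. By Benoist's theorem, some $a(A)$ lies in the open Weyl chamber. So the index is the dimension of the highest restricted weight space, which is an irreducible $\mathfrak m$-module. This dimension is three precisely when that space is the adjoint module of an ideal $\mathfrak{so}(3)$ of $\mathfrak m$. Equivalently, $\co^d$ is irreducible with highest weight $\chi+\beta$, where $\beta$ is the positive root of that ideal. In this case $\chi$ is a weight, so Zariski dense Perron semigroups exist by Theorem~\ref{th4}. By the tables in~\cite[Appendix~C]{Kn}, the simple real Lie algebras for which $\mathfrak m$ has such an ideal are the simple members of the series
$$
\mathfrak{so}(n+3,n),\ \ \mathfrak{so}(n+4,n),\ \ \mathfrak{su}(n+2,n),\ \ \mathfrak{sl}_n(\mathbb H),\ \ \mathfrak{so}^*(2n),\ \ \mathfrak{sp}(p,q)\ (p,q\ge1),
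$$
and the exceptional algebra $\mathfrak e_{7(-5)}$.}
\end{remark}

\sect{8. Discussion and open problems}

Theorems~\ref{th2} and~\ref{th3} reduce the Perron property of any matrix semigroup to that of compact groups. No compact unisingular group can be left out, since each of them is a Perron semigroup and is its own structure group. We have not classified these groups. In particular, Problem~2 of~\cite{Pr}, on orthogonal groups of prime degree, is not addressed here.

The space of the hidden cone may be larger than the original one. By Corollary~\ref{c3}, the group $SL_4(\mathbb H)$ is Perron on the real form of the fourth symmetric power of $\co^8$, which has dimension $330$. Here $\chi$ corresponds to the partition $(2,2)$, and $\dim\bV(\chi)=336$.
\medskip

\noindent\textbf{Problem 1.} {\em How large can the dimension of the irreducible representation in Theorem~\ref{th1} be, in terms of $d$?}
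\medskip

Our criteria are structural, and we give no procedure for finding the structure groups from generators.
\medskip

\noindent\textbf{Problem 2.} {\em Is it decidable whether a finite irreducible family of non-singular rational matrices generates a Perron semigroup?}

\end{document}
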